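\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniqueness and Nonuniqueness for the\\ Stokes-Transport System in Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bounded $C^1$ domain in $\R^3$ and a H\"older continuous initial density for which the unforced Stokes-transport system with the no-slip condition has uncountably many bounded solutions. The boundary is smooth except at one point, and its normal has modulus of continuity $A/|\log r|$. We also prove that bounded solutions are unique, in every dimension, if $A$ is small. This determines the critical modulus in $\R^3$ up to a constant factor. The main step is an amplification estimate, which passes a displacement of fluid particles from one length scale to the next larger one.

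\medskip
\noindent{\it MR (2020) Subject Classification}: 35Q35, 35A02, 76D07.
\end{abstract}

\section{Introduction}

We consider the Stokes-transport system in a bounded domain $\Omega\subset\R^d$,
\begin{equation}\label{ST}
\left\{
\aligned
\partial_t\rho+u\cdot\nabla\rho&=0&\quad&\text{in }(0,\infty)\times\Omega,\\
-\Delta u+\nabla p=\rho e,\quad \dv u&=0&&\text{in }(0,\infty)\times\Omega,\\
u&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
\rho(0,\cdot)&=\rho_0&&\text{in }\Omega,
\endaligned\right.
\end{equation}
where the unit vector $e$ is the direction of gravity. The system describes the sedimentation of a dilute suspension. It is also the non-diffusive Boussinesq system at infinite Prandtl number. By a {\it bounded solution} we mean a pair $(\rho,u)$ such that $\rho\in L^\infty((0,\infty)\times\Omega)$, $u(t)\in H^1_0(\Omega;\R^d)$ is the weak solution of the Stokes problem, and the extensions by zero satisfy the transport equation and the initial condition in the sense of distributions on $[0,\infty)\times\R^d$.

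In the whole space $\R^3$, well-posedness was proved by R.~H\"ofer \cite{Hofer} for regular densities and by A.~Mecherbet \cite{Mech} for bounded ones with finite mass and first moment. A.~Mecherbet and F.~Sueur \cite{MS} treated densities in $L^1\cap L^q$, $q\ge3$; see \cite{Inversi} for a further refinement. For bounded domains the basic result is due to A.~Leblond \cite{Leblond}: if $d=2$ or $3$ and $\Omega$ is $C^2$, then \eqref{ST} has a unique global solution for each $\rho_0\in L^\infty(\Omega)$. Higher regularity and long-time behavior are studied in \cite{DGL}. The proof in \cite{Leblond} rests on a Lipschitz bound for $u$. By the estimates of J.~Choi and H.~Dong \cite{CD}, this bound persists in $C^{1,\text{Dini}}$ domains.

In a general $C^1$ or Lipschitz domain the velocity need not be Lipschitz. Each half of \eqref{ST} is still well posed: $\rho$ determines $u$, and $u$ determines $\rho$ by the theory of R.~DiPerna and P.-L.~Lions \cite{DL}. To our knowledge, it has remained open whether the coupled system has unique solutions in such domains. Convex integration, which gives nonuniqueness for the related porous medium equation \cite{CFG}, has no evident use here, since weak limits of bounded solutions of \eqref{ST} are again solutions.

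We show that uniqueness fails, and we locate the boundary regularity at which it does so. Let $n$ be the outward unit normal, and consider the condition
\begin{equation}\label{mod}
|n(x)-n(z)|\le\frac{A}{\big|\log|x-z|\big|}\qquad\text{for all sufficiently close } x,z\in\partial\Omega .
\end{equation}
In $\R^3$ let $Rx=(x_1,-x_2,x_3)$. A vector field $u$ is called {\it symmetric} if $u(Rx)=Ru(x)$.

\begin{thm}\label{main-1}
Let $d=3$ and $e=e_2$. There exist a bounded $C^1$ domain $\Omega=R\Omega$, an exponent $\alpha>0$, and a function $\rho_0\in C^\alpha(\overline\Omega)$, odd in $x_2$, with the following properties. The boundary is $C^\infty$ except at one point and satisfies \eqref{mod} for some $A<\infty$. Problem \eqref{ST} has a bounded solution whose velocity is symmetric for all time. It also has uncountably many bounded solutions whose velocity is not symmetric on any interval $(0,T)$.
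\end{thm}

\begin{thm}\label{main-2}
For each $d\ge2$ there exists $A_0=A_0(d)>0$ with the following property. If $\Omega$ is a bounded $C^1$ domain satisfying \eqref{mod} with $A\le A_0$, then \eqref{ST} has exactly one bounded solution for each $\rho_0\in L^\infty(\Omega)$.
\end{thm}

\begin{remark}
The two theorems show that $1/|\log r|$ is the critical modulus in $\R^3$. A monotone Dini modulus is $o(1/|\log r|)$. Thus Theorem \ref{main-2} covers all $C^{1,\text{Dini}}$ domains, and the Dini condition is not necessary for uniqueness.
\end{remark}

\begin{remark}
Adding a constant to $\rho$ changes only the pressure, and multiplying $\rho$ by a positive constant rescales time. Hence nonuniqueness occurs for positive densities arbitrarily close to $1$ in $C^\alpha$. All our solutions are renormalized, by \cite{DL}. We make no claim of nonuniqueness for $d=2$ or for smooth $\rho_0$.
\end{remark}

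The mechanism behind Theorem \ref{main-1} is an inverse cascade of errors, which crosses infinitely many scales in finite time. This scenario goes back to E.~Lorenz \cite{Lorenz}. A cascade of a different kind was recently used by H.~Choi \cite{Choi} for the Euler equations with unbounded vorticity. In \eqref{ST} the small scales of a bounded density generate only slow motions, so the fast dynamics has to be supplied by the wall. The proof has four steps.

\medskip
Step 1. We dig shallow concentric grooves around a point of a flat wall. They raise the shear rate at distance $r$ from this point to about $|\log r|^{200}$. For scalar equations, growth of this type is described by the asymptotic formulas of V.~Kozlov and V.~Maz'ya \cite{KM}. See Section \ref{sec-dom}.

\medskip
Step 2. At each of a sequence of scales $r_k\to0$ we add an array of oblique pits, which we call a mixer. That oblique grooves turn a shear into a chaotic cross flow is the principle of the herringbone mixer of A.~Stroock et al.\ \cite{Stroock}. We design the array so that the cross flow has a horseshoe. See Sections \ref{sec-pit} and \ref{sec-horse}.

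\medskip
Step 3. We put a small amount of density on the particles that follow the $k$-th horseshoe. A displacement of the particles at scale $r_{k+1}$ changes the velocity at scale $r_k$, and we compute this change by duality. The $k$-th mixer then amplifies the resulting displacement. See Sections \ref{sec-sym} and \ref{sec-amp}.

\medskip
Step 4. We start the cascade at scale $r_N$ and let $N\to\infty$. The initial perturbation disappears, while its effect at every fixed scale survives. See Section \ref{sec-end}.

\section{Boundary estimates and proof of Theorem \ref{main-2}}

Let $S(F)\in H_0^1(\Omega;\R^d)$ denote the solution of the Stokes problem with force $F$. We say that $v$ is a {\it solution with force $F$ in a ball $B$} if $v\in H^1(\Omega\cap B)$ solves the Stokes equations with this force in $\Omega\cap B$ and vanishes on $\partial\Omega\cap B$. If $F=0$, we call $v$ {\it homogeneous} in $B$. We use freely Caccioppoli's inequality and the standard estimates for the Stokes equations in the interior and near smooth boundaries \cite{Galdi,GM}.

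\begin{lemma}\label{lem-log}
Suppose that $\Omega$ satisfies \eqref{mod}. Let $x_0\in\partial\Omega$, let $s$ be small, and let $v$ be a solution with force $F\in L^\infty$ in $B(x_0,s)$. Then for $x,z\in\Omega\cap B(x_0,s/2)$,
\begin{equation}\label{log}
|v(x)-v(z)|\le C|x-z|\left(\frac{\log|x-z|}{\log s}\right)^{C_0A}
\left\{\frac1s\Big(\fint_{\Omega\cap B(x_0,s)}|v|^2\Big)^{1/2}+s\|F\|_\infty\right\}.
\end{equation}
Here $C_0$ depends only on $d$. The constant $C$ and the range of $s$ depend only on $d$, $A$, and the scale below which $\partial\Omega$ is a graph satisfying \eqref{mod}.
\end{lemma}

\begin{proof}
We use Campanato's method. Take a boundary point in $B(x_0,3s/4)$ as the origin, and write the boundary as $x_d=\psi(x')$ with $\nabla\psi(0)=0$. Then $|\nabla\psi|\le\omega(r)=CA/|\log r|$ for $|x'|<r$. After the change of variables $x_d\mapsto x_d-\psi(x')$, the equations in the half-ball $B_r^+$ become
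$$
-\Delta v+\nabla p=F+\dv f,\qquad \dv v=g,\qquad |f|+|g|\le C\omega(r)\big(|\nabla v|+|p-\bar p|\big),
$$
where $\bar p$ is the mean of $p$. Since $\omega$ is small, $\|p-\bar p\|_2\le C\|\nabla v\|_2+Cr\|F\|_2$ on $B_r^+$.

Subtract from $v$ the solution in $H_0^1(B_r^+)$ with data $F+\dv f$ and $g-\fint g$. The remainder $v_0$ has zero force and constant divergence, and it vanishes on the flat boundary. Since $v_0-(\dv v_0)x_de_d$ is a Stokes flow, we have $\sup_{B^+_{r/2}}|\nabla^2v_0|\le Cr^{-1}(\fint_{B_r^+}|\nabla v_0|^2)^{1/2}$. The same holds for $v_0-bx_d$ with any $b\in\R^d$.

Let $E(r)=\min_b(\fint_{B_r^+}|\nabla v-b\otimes e_d|^2)^{1/2}$, with minimizer $b(r)$. For a suitable $\theta=\theta(d)$ we obtain
$$
E(\theta r)\le\tfrac12E(r)+C\omega(r)\big(E(r)+|b(r)|\big)+Cr\|F\|_\infty,\qquad |b(\theta r)-b(r)|\le C'E(r),
$$
with constants depending only on $d$. Thus $Z=|b|+2C'E$ satisfies
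$$
Z(\theta r)\le(1+C\omega(r))Z(r)+Cr\|F\|_\infty.
$$
Iteration and Caccioppoli's inequality bound $Z(r)$ by $C(\log r/\log s)^{C_0A}$ times the expression in braces in \eqref{log}. Interior estimates give the same bound for $|\nabla v(x)|$ with $r=\dist(x,\partial\Omega)$. We integrate it along a nontangential path from $x$ to $z$.
\end{proof}

\begin{lemma}\label{lem-disp}
Let $X,X':U\to\Omega$ be injective and measure preserving, and let $\varrho\in L^\infty(U)$. Then for $1<q<\infty$,
\begin{equation}\label{disp}
\|X'_\#\varrho-X_\#\varrho\|_{W^{-1,q}(\Omega)}\le C\|\varrho\|_\infty\|X'-X\|_{L^q(U)}.
\end{equation}
Moreover, if $d=3$, then
\begin{equation}\label{point}
\|\nabla S(F)\|_2+\dist(x,\partial\Omega)^{1/2}|S(F)(x)|\le C\|F\|_{W^{-1,4}(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_0^\infty(\Omega)$ we have $|\phi(x)-\phi(z)|\le C|x-z|(M\nabla\phi(x)+M\nabla\phi(z))$, where $M$ is the Hardy--Littlewood maximal operator. Inserting this in $\int\varrho\,(\phi(X')-\phi(X))$ gives \eqref{disp}. Estimate \eqref{point} follows from the energy estimate, the embedding $H_0^1\subset L^6$, and the interior $W^{1,4}$ estimate.
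\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Take $A_0=1/C_0$. By Lemma \ref{lem-log}, a bounded density generates a log-Lipschitz velocity. Such a velocity has a unique measure preserving flow $X$, and the only bounded solution of the transport equation is $X(t)_\#\rho_0$ \cite{DL}. Existence on any finite time interval follows by applying Schauder's theorem to the map $\rho\mapsto X_\#\rho_0$. We use the set of densities bounded by $\|\rho_0\|_\infty$ that are Lipschitz in time with values in $H^{-1}$, with a suitable fixed constant.

For uniqueness we argue in the manner of \cite{Yud,Loeper}. Given two solutions with flows $X$ and $X'$, let $I(t)=\int_\Omega|X'-X|^2$. By \eqref{disp}, $\|u'-u\|_2\le CI^{1/2}$. The log-Lipschitz bound and Jensen's inequality then give $dI/dt\le CI\log(C/I)$. Since $I(0)=0$, Osgood's lemma yields $I=0$.
\end{proof}

\section{A pit in a flat wall}\label{sec-pit}

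From now on $d=3$ and $e=e_2$. We write $x=(x',x_3)=(x_1,y)$ with $y=(x_2,x_3)$, and $v_\perp=(v_2,v_3)$. The Stokes flow in $\R^3_+$ with compactly supported boundary values $g$ is \cite[Ch.~IV]{Galdi}
\begin{equation}\label{Poisson}
\cP g(x)=\frac3{2\pi}\int_{\{z_3=0\}}\frac{x_3\,\big((x-z)\cdot g(z)\big)\,(x-z)}{|x-z|^5}\,dz .
\end{equation}
We have $\|\cP g\|_\infty\le C\|g\|_\infty$ and $\|\cP g\|_{C^m}\le C\|g\|_{C^{m+1}}$. If $\dist(x,\supp g)\ge c$, then
\begin{equation}\label{far}
x_3^{-1}|\cP g(x)|+|\nabla\cP g(x)|+|\nabla^2\cP g(x)|\le C\|g\|_{L^1}\dist(x,\supp g)^{-3}.
\end{equation}
For $i=1,2$ put
$$
P_i(x)=\frac{3}{2\pi}\frac{x_3x_i\,x}{|x|^5}.
$$
Let $v^+$ be the no-slip solution in $\R^3_+$ with a bounded force $F$ compactly supported in $\R^3_+$. Green's formula gives
\begin{equation}\label{recip}
\partial_3v_i^+(0)=\int F\cdot P_i .
\end{equation}

We call a Stokes flow in a subset of $\R^3_+$ {\it flat} if it has zero force and vanishes on $x_3=0$. A flat flow in $B_s^+$ satisfies $|\nabla^mv|\le Cs^{-m}\|v\|_\infty$ in $B^+_{7s/8}$. Also, $\nabla v(0)=\sigma\otimes e_3$ for a vector $\sigma$ with $\sigma_3=0$.

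Let $0\le h\in C_0^\infty(\R^2)$. A {\it pit} with profile $h$, slope $\eta$, size $\ell$ and center $z'$ is obtained by lowering the wall to $x_3=-\eta\ell h((x'-z')/\ell)$. The next lemma is stated for $\ell=1$ and $z'=0$.

\begin{lemma}\label{lem-pit}
Let $\mathcal O$ be the $\frac18$-neighborhood of $\supp h\times\{0\}$ in $\R^3$, and let $\eta$ be small. Let $v$ be a Stokes flow with zero force in $\mathcal O\cap\{x_3>-\eta h\}$ that vanishes on the wall and satisfies $|v|\le M$. Let $g$ be its trace on $x_3=0$. Then $\|g\|_\infty\le C\eta M$ and $\int g_3=0$. Suppose also that $\sigma_3=0$ and
$$
|v-\cP g-\sigma x_3|\le\epsilon\quad\text{in }\mathcal O\cap\R^3_+ .
$$
Then
\begin{equation}\label{pit}
\big\|g-\eta h\sigma-\eta^2h\,\partial_3\cP[h\sigma](\cdot,0)\big\|_\infty\le C(\eta^3M+\eta\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem in the pit gives $\int g_3=0$. The walls are smooth uniformly in $\eta$, so near the pit every derivative of $v$ is $O(M)$. Since $v(x',-\eta h)=0$, Taylor's formula gives
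\begin{equation}\label{Taylor}
g=\eta h\,\partial_3v(\cdot,0)-\tfrac12\eta^2h^2\,\partial_3^2v(\cdot,0)+O(\eta^3M)
\end{equation}
in each $C^m$. In particular, $g$ and $\cP g$ are $O(\eta M)$ in each $C^m$. The flow $v-\cP g-\sigma x_3$ is flat, so its derivatives are $O(\epsilon)$ near $\supp h$. Therefore $\partial_3v-\sigma$ and $\partial_3^2v$ are $O(\eta M+\epsilon)$, and $g=\eta h\sigma+O(\eta^2M+\eta\epsilon)$ in each $C^m$. It follows that
$$
\partial_3v=\sigma+\eta\,\partial_3\cP[h\sigma]+O(\eta^2M+\epsilon).
$$
We substitute this in \eqref{Taylor}.
\end{proof}

We need three profiles. Let $h_0\ne0$ be radial and supported in $\{1<|x'|<3/2\}$. By \eqref{Poisson}, if $\sigma_3=0$, then
\begin{equation}\label{c0}
\partial_3\cP[h_0\sigma](0)=c_0\sigma,\qquad c_0=\frac3{4\pi}\int h_0\,|x'|^{-3}\,dx'>0.
\end{equation}
Let $h_+$ be the sum of two nonzero radial bumps with small supports, centered at $\pm(\frac12,\frac12)$, and let $h_-(x_1,x_2)=h_+(x_1,-x_2)$. Then
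\begin{equation}\label{c1}
\int h_\pm\,e_2\cdot\partial_3\cP[h_\pm e_1](x',0)\,dx'=\pm c_1,\qquad c_1>0.
\end{equation}
Indeed, the interaction of each bump with itself vanishes by symmetry. The interaction of the two bumps has the kernel $\frac3{2\pi}(x_1-z_1)(x_2-z_2)|x'-z'|^{-5}$, which is positive for $h_+$ and negative for $h_-$.

Let $\cK$ be the closed disc in the $y$-plane with center $(1,1)$ and radius $10^{-4}$. Define
\begin{equation}\label{V}
V(y)=\frac1{x_3}\int_\R (P_2)_\perp(x_1,y)\,dx_1=\frac2\pi\frac{x_2\,y}{|y|^4}.
\end{equation}
The next lemma gives the net transverse displacement caused by one oblique pit in the shear $x_3e_1$.

\begin{lemma}\label{lem-kick}
Fix $b\in\R$ and $c\neq0$. Let $\ell=\eta|c/c_1|^{1/3}$, $h=h_{\sgn c}$ and $z'=(z_1,b)$. Suppose that $g$ is supported in $|x'-z'|\le\ell$, that $\int g_3=0$, and that
\begin{equation}\label{gform}
\ell^{-1}g(z'+\ell\,\cdot)=\eta he_1+\eta^2h\,\partial_3\cP[he_1]+O(\eta^3).
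\end{equation}
Then $\|g\|_{L^1}\le C\eta^4$, and in $C^2(\cK)$,
$$
\frac1{x_3}\int_\R(\cP g)_\perp\,dx_1=c\,\eta^5\,V(x_2-b,x_3)+O(\eta^6).
$$
\end{lemma}

\begin{proof}
The bound for $\|g\|_{L^1}$ is immediate. The part of the kernel of $(\cP g)_\perp$ that multiplies $g_1$ is odd in the first variable, so it integrates to zero. The components $g_2$ and $g_3$ are $O(\eta^5)$ in $L^1$. Freezing their kernels at $z'$ therefore costs $O(\eta^6)$. Finally, $\int g_3=0$, and $\int g_2=c\eta^5+O(\eta^6)$ by \eqref{c1}.
\end{proof}

For a function $H(y)$ let $\cV_H=x_3^{-1}(\partial_3H,-\partial_2H)$. This is the Hamiltonian field of $H$ for the area form $x_3\,dy$.

\begin{lemma}\label{lem-Runge}
Let $\phi$ be harmonic in $\R^2$. Then $\cV_{x_3\phi}$ can be approximated in $C^2(\cK)$ by finite sums
\begin{equation}\label{sums}
W=\sum_{b>0}c_b\big\{V(x_2-b,x_3)-V(x_2+b,x_3)\big\}.
\end{equation}
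\end{lemma}

\begin{proof}
A computation shows that $V=\cV_{x_3\phi_0}$, where $\phi_0=x_3/(\pi|y|^2)$ is the Poisson kernel of the half-plane. By Runge's theorem there is a polynomial in $w=x_2+ix_3$ whose real part is close to $\phi$ near $\cK$, and close to $-\phi(-x_2,x_3)$ near the mirror image of $\cK$. Replace $w$ by $(e^{i\epsilon w}-1)/(i\epsilon)$ with $\epsilon$ small, and take the odd part in $x_2$ of the real part. We obtain an odd bounded harmonic function, continuous in the closed half-plane and close to $\phi$ near $\cK$. It is the Poisson integral of its boundary values. We truncate this integral and replace it by a Riemann sum. For harmonic functions, uniform approximation near $\cK$ implies approximation of derivatives on $\cK$.
\end{proof}

\section{A horseshoe}\label{sec-horse}

Let $H=x_3e^{-x_3}\cos(x_2-1)$ in the half-strip $|x_2-1|<\pi/2$, $x_3>0$. Since $\log H$ is strictly concave and $H$ tends to zero at the boundary and at infinity, the orbits of $\cV_H$ are closed curves around $(1,1)$. Their period is an analytic function of the level $H$. It is not constant, for otherwise the half-strip would have finite area with respect to $x_3\,dy$. Hence we may choose an orbit $\{H=H_*\}$ in the concentric disc $\frac14\cK$ on which the frequency $\varpi(H)$ has nonzero derivative.

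Pick a point $y_*$ on this orbit with $x_2>1$ and $x_3<1$. Then $\partial_2H(y_*)<0<\partial_3H(y_*)$. Let $G$ be the translation that takes $y_*$ to its mirror image in the line $x_2=1$, and set
$$
\xi=H\circ G-H_*,\qquad\zeta=H-H_*.
$$
At $y_*$ both functions vanish, and $\nabla\xi=(-\partial_2H,\partial_3H)$. Thus $(\xi,\zeta)$ are coordinates near $y_*$. Since both components of $V(y_*)$ are positive, in a neighborhood of $y_*$ we have
\begin{equation}\label{trans}
V\cdot\nabla\xi\ge|V\cdot\nabla\zeta|+c,\qquad \partial x_3/\partial\xi\ge c>0.
\end{equation}
Let $Q_m=\{|\xi|,|\zeta|\le mc_2\}$, where $c_2$ is so small that $Q_4$ lies well inside this neighborhood.

Let $\vartheta\in\R/\mathbb Z$ be an angle variable near the orbit, oriented so that $\xi$ increases with $\vartheta$ at $y_*$. For large $K$, let $\Phi$ be $G$ followed by the time-one map of $\pm K\cV_H$. We choose the sign so that
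\begin{equation}\label{Phi}
\zeta\circ\Phi=\xi,\qquad \vartheta\circ\Phi=\vartheta\circ G+K\varpi_1(\xi),\qquad \varpi_1'\ge c>0,
\end{equation}
where $\varpi_1(\xi)=\pm\varpi(H_*+\xi)$.

We attach a time variable $\tau$ to each point and write $Z=(y,\tau)$. Differences between $Z'$ and $Z$ are denoted by $\delta\xi$, $\delta\zeta$, $\delta\tau$. Let $\lambda$ be a large parameter. A pair $(Z,Z')$ over $Q_3$ is {\it ordered} if
$$
\delta\xi>0,\qquad|\delta\zeta|\le\delta\xi,\qquad|\delta\tau|\le\lambda^{31}\delta\xi.
$$
An {\it unstable curve} is a curve over $Q_1$, parametrized by $\xi\in[-c_2,c_2]$, any two points of which form an ordered pair. The next lemma verifies conditions of the Conley--Moser type \cite{Moser}.

\begin{lemma}\label{lem-horse}
There exists $C_*>1$, independent of $K$, such that for each large $K$ there is $\epsilon_0>0$ for which the following holds. Let $\lambda$ be large, and let $\Psi(y,\tau)=(\Phi(y)+\Phi_1(y,\tau),\ \tau+\theta(y,\tau))$ be defined for $y\in Q_3$ and $\tau$ in an interval. Assume that
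\begin{equation}\label{Psi}
\|\Phi_1\|_\infty+\Lip_y\Phi_1\le\epsilon_0,\qquad\Lip_y\theta\le\lambda^6,\qquad\Lip_\tau(\Phi_1,\theta)\le\lambda^{-100}.
\end{equation}
\begin{enumerate}
\item[(i)] If $(Z,Z')$ is ordered, $\delta\xi\le\epsilon_0$, and both images lie over $Q_3$, then the differences of the images satisfy
$$
C_*^{-1}K\delta\xi\le\delta\xi^+\le C_*K\delta\xi,\qquad|\delta\zeta^+|\le C_*\delta\xi,\qquad|\delta\tau^+|\le2\lambda^{31}\delta\xi.
$$
\item[(ii)] Every unstable curve contains at least $K/C_*$ disjoint arcs whose images are unstable curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $y_*$, the coordinate $\xi$ is a smooth function of $(\zeta,\vartheta)$ with $\partial_\vartheta\xi\ge c$. By \eqref{Phi}, on $Q_4\cap\Phi^{-1}(Q_4)$ the derivative of $\Phi$ in the coordinates $(\xi,\zeta)$ is
$$
\begin{pmatrix}Ka+O(1)&O(1)\\1&0\end{pmatrix},\qquad c\le a\le C,
$$
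with constants independent of $K$. If $K\epsilon_0$ is small, the segment joining an ordered pair as in (i) is mapped into $Q_4$, and $\Phi_1$ changes $\delta\xi^+$ and $\delta\zeta^+$ by $O(\delta\xi)$. Together with \eqref{Psi}, this gives (i).

For (ii), consider the part $|\xi|\le c_2/2$ of an unstable curve. Its image lies in the annulus $|\zeta|\le c_2$. By \eqref{Phi}, the angle $\vartheta$ increases along the image through at least $cK$ full turns. Each passage near $y_*$ contains an arc that crosses $Q_1$ from $\xi=-c_2$ to $\xi=c_2$. By (i), nearby points on this arc are ordered. Since the order relation is transitive, the arc is an unstable curve.
\end{proof}

Put $\nu=10^{-5}$. We now fix $K$, large enough for Lemma \ref{lem-horse} and such that
\begin{equation}\label{K}
(2C_*)^8\le K^{\nu}.
\end{equation}
By \eqref{trans} we may also require that $|\delta\zeta|\le4C_*^2K^{-1}\delta\xi$ imply $\delta x_3\ge c\,\delta\xi$ for pairs in $Q_3$.

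Since $\cV_{x_3^2}=(2,0)$, the map $\Phi$ is the composition of the time-one maps of two fields of the form $\cV_{x_3\phi}$ with $\phi$ harmonic. Use Lemma \ref{lem-Runge} to fix approximations $W^0$ and $W^1$ of these two fields, of the form \eqref{sums}. We require that the time-one map of $W^0$ followed by that of $W^1$ be within $\epsilon_0/2$ of $\Phi$ in the Lipschitz norm on $Q_3$, and that the orbits involved stay in $\frac12\cK$.

From here on the constants $C$ may depend on these choices. Only $C_*$ needs to be independent of $K$.

\section{Construction of the domain}\label{sec-dom}

For large $k$ define
\begin{equation}\label{param}
\lambda_k=8^k,\qquad r_k=2^{-\lambda_k},\qquad n_k=\lambda_k^2,\qquad T_k=2\lambda_k^5,\qquad L_k=\lambda_k^{30}.
\end{equation}
Note that $r_{k+1}=r_k^8$. We omit the index $k$ when it is clear. Start with a smooth bounded domain in $\R^3_+$ that is invariant under $R$ and coincides with $\R_+^3$ in $B(0,1)$. For each $k\ge k_*$, where $k_*$ is large, dig the following pits.

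\medskip
{\it The $k$-th mixer.} We describe it in units of $r_k$. Let $x^{(i)}=\lambda^{25}+iT$ for $0\le i\le n$, and call $[x^{(i)},x^{(i+1)}]$ the $i$-th {\it step}. Each integer $l\in[x^{(0)},x^{(n)})$ carries a row of pits. The first $\lambda^5$ rows of a step correspond to $W^0$, and the remaining $\lambda^5$ rows to $W^1$. For each term of the corresponding sum \eqref{sums}, the row contains the pit with center $(l,b)$, slope $\eta=1/\lambda$, size $\eta|c_b/c_1|^{1/3}$ and profile $h_{\sgn c_b}$, together with its image under $R$.

\medskip
{\it The $k$-th set of rings.} For each integer $j$ with $2\lambda_k<j\le4\lambda_k$, take the pit with center $0$, size $2^{-j}$, profile $h_0$ and slope $A_1/\lambda_k$. The constant $A_1$ is defined by
$$
e^{2c_0A_1}=\kappa:=8^{200}.
$$
These rings lie in $r_{k+1}^{1/2}<|x'|<r_k^2$, between the mixers $k+1$ and $k$.

\medskip
Let $\Omega_\infty$ be the resulting domain, and let $\Omega_N\subset\Omega_\infty$ be the smooth domain with only the pits of index $k\le N$. The pits are disjoint. A pit of actual size $\ell$ has slope at most $C/|\log\ell|$, so its normal varies by at most $C\min(1,r/\ell)/|\log\ell|\le C/|\log r|$ over a distance $r$. Hence all these domains satisfy \eqref{mod} uniformly, and $\partial\Omega_\infty$ is smooth away from the origin.

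Until the passage to the limit in Section \ref{sec-end}, we work in $\Omega=\Omega_N$. All constants are independent of $N$ and $k$, and $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, uniformly in everything else.

Put $\cM(v,s)=s^{-1}\sup_{\Omega\cap B(0,s)}|v|$. If $v$ is homogeneous in $B(0,s)$, Lemma \ref{lem-log} gives
\begin{equation}\label{lip}
|v(x)|\le C\cM(v,s)\big(\dist(x,\partial\Omega)+s^{20}\big)\qquad\text{for }|x|\le s/4 .
\end{equation}
Let $g$ be the trace of $v$ on $x_3=0$. It is supported on the openings of the pits. If $v$ is homogeneous near $0$ and the circle $|x'|=s$ meets no pit, define
$$
\sigma(v,s)=\partial_3\big(v-\cP[g1_{|x'|<s}]\big)(0).
$$
This is the wall shear at the origin with the contribution of the inner pits removed. We abbreviate
$$
\sigma_k(v)=\sigma(v,r_k^{1/2}),\qquad\cM_k(v)=\cM(v,r_k^{1/2}).
$$
Finally, let $\cT_k$ be the union of the tube $\{|x_1|\le\lambda_k^{35},\ y\in\cK\}$ and its image under $R$.

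\begin{lemma}\label{lem-ring}
Let $k<N$, let $v$ be homogeneous in $B(0,r_k^{3/2})$, and put $M=\cM(v,r_k^{3/2})$. Then
$$
|\sigma_{k+1}(v)-\kappa\,\sigma(v,r_k^2)|\le CM/\lambda_k,\qquad\cM_{k+1}(v)\le|\sigma_{k+1}(v)|+CM/\lambda_k.
$$
\end{lemma}

\begin{proof}
Let $\eta=A_1/\lambda_k$, let $g_j$ be the trace on the ring of size $2^{-j}$, and let $g^{\rm in}$ be the trace on the pits inside the last of these rings. Those pits lie in $B(0,r_k^7)$. By \eqref{lip} and Lemma \ref{lem-pit},
$$
\|g_j\|_\infty\le C\eta2^{-j}M,\qquad |v|\le Cr_k^7M\quad\text{in }\Omega\cap B(0,r_k^7).
$$
Write $v=v^\flat+\sum_j\cP g_j+\cP g^{\rm in}$, where $v^\flat$ is flat in $B^+(0,r_k^{3/2})$. Put
$$
\sigma^j=\sigma(v,r_k^2)+\sum_{i<j}\partial_3\cP g_i(0).
$$
There are $2\lambda_k$ rings, so $|\sigma^j|\le CM$.

Consider the half-ball of radius $\frac74 2^{-j}$. There $v^\flat$ differs from its linear part by at most $Cr_k^{1/2}2^{-j}M$. For $i<j$, the flow $\cP g_i$ differs from its linear part by at most $C\eta2^{i-2j}M$. For $i>j$ it is bounded by $C\eta2^{-i}M$. Summing, we find that in this half-ball
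\begin{equation}\label{ring-1}
|v-\cP g_j-\sigma^jx_3|\le C\eta2^{-j}M.
\end{equation}
Lemma \ref{lem-pit} and \eqref{c0} now give $\sigma^{j+1}=(1+c_0\eta)\sigma^j+O(\eta^2M)$. Since $(1+c_0\eta)^{2\lambda_k}=\kappa+O(\eta)$ and $\sigma^{4\lambda_k+1}=\sigma_{k+1}(v)$, the first assertion follows. The second follows from \eqref{ring-1} with $j=4\lambda_k$.
\end{proof}

\begin{lemma}\label{lem-mix}
Let $k\le N$, and let $v$ be homogeneous in $B(0,r_k^{1/2})$. Put $\sigma=\sigma_k(v)$, $M=\cM_k(v)$ and $\hat v(x)=v(r_kx)/r_k$. Then in $C^1(\cT_k)$,
\begin{equation}\label{mix-1}
\hat v=\sigma x_3+\sum\cP g+O(r_k^{1/3}M),
\end{equation}
where $g$ runs over the traces of $\hat v$ on the pits of the $k$-th mixer. For a pit with center $z'$, size $\ell$ and profile $h$,
\begin{equation}\label{mix-2}
\ell^{-1}g(z'+\ell\,\cdot)=\eta h\sigma+\eta^2h\,\partial_3\cP[h\sigma]+O(\eta^3M).
\end{equation}
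Moreover, $|\sigma(v,r_k^2)-\sigma|\le M/\lambda_k$, and on $\cT_k$,
\begin{equation}\label{mix-3}
|\nabla\hat v|\le CM,\qquad |\nabla\hat v-\sigma\otimes e_3|\le\lambda_k^{-80}M\quad\text{if }x_1\ge L_k/2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip} and Lemma \ref{lem-pit}, $\|g\|_\infty\le C\eta\ell M$, and so $\|g\|_{L^1}\le C\eta^4M$. The other pits in $B(0,r_k^{-1/2})$ lie in $B(0,r_k)$ in the rescaled variables, and there $|\hat v|\le Cr_kM$. After we subtract the Poisson integrals of all traces, the remainder is flat in $B^+(0,r_k^{-1/2})$. It equals $\sigma x_3+O(r_k^{1/2}|x|^2M)$. This proves \eqref{mix-1} uniformly in $B^+(0,2\lambda^{35})$, and then in $C^1(\cT_k)$ by interior estimates.

Within distance $2\ell$ of a given center, the other pits of the mixer contribute at most $C\ell\eta^4M$, by \eqref{far}. Hence \eqref{mix-2} follows from Lemma \ref{lem-pit}. For the remaining assertions we use \eqref{far} again: the traces have total $L^1$ norm at most $C\lambda^3M$ and lie in $\lambda^{25}-1\le x_1\le2\lambda^{25}$.
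\end{proof}

\begin{cor}\label{cor-grow}
Let $j\le k\le N$, and let $v$ be homogeneous in $B(0,r_j^{1/2})$. Then
$$
\cM_k(v)\le C\kappa^{k-j}\cM_j(v),\qquad|\sigma_k(v)-\kappa^{k-j}\sigma_j(v)|\le C\kappa^{k-j}\cM_j(v)/\lambda_j.
$$
In particular, if $v\in H_0^1(\Omega)$ is homogeneous in $B(0,r_j/2)$ and $j<k\le N$, then
\begin{equation}\label{grow}
\cM_k(v)\le C\kappa^kr_j^{-3/2}\|\nabla v\|_2 .
\end{equation}
\end{cor}

\begin{proof}
Lemmas \ref{lem-ring} and \ref{lem-mix}, with \eqref{lip}, give
$$
|\sigma_{k+1}-\kappa\sigma_k|\le C\cM_k/\lambda_k,\qquad \cM_{k+1}\le|\sigma_{k+1}|+C\cM_k/\lambda_k.
$$
Thus $\max(|\sigma_k|,\cM_k)$ grows at most by the factor $\kappa+C/\lambda_k$ at each step. We have $|\sigma_j|\le C\cM_j$ and $\sum_{k\ge j}\lambda_k^{-1}\le2/\lambda_j$, and the first two estimates follow. For \eqref{grow}, note that $\cM_{j+1}(v)\le Cr_j^{-3/2}\|v\|_6$ by Lemma \ref{lem-log}.
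\end{proof}

The last lemma of this section computes the shear produced at scale $r_{k+1}$ by a force at scale $r_k$. Let
$$
\mu(x_1)=(1+|x_1|)^{-3}+\lambda_k^{-65}.
$$

\begin{lemma}\label{lem-source}
Let $k<N$ and $x\in\cT_k$. Let $F$ be supported in $B(x,1/4)$ with $|F|\le C$, and let $v=S(r_k^{-3}F(\cdot/r_k))$. Then $\cM_{k+1}(v)\le Cr_k^{-2}\mu(x_1)$, and for $i=1,2$,
$$
\sigma_{k+1}(v)\cdot e_i=\kappa r_k^{-2}\Big\{\int F\cdot P_i+O\big(\mu(x_1)/\lambda_k\big)\Big\}.
$$
\end{lemma}

\begin{proof}
The function $\tilde v=r_kv(r_k\,\cdot)$ is the solution with force $F$ in $r_k^{-1}\Omega$. Its $L^6$ norm is bounded. By Lemma \ref{lem-log} and interior estimates, $|\tilde v|\le C$. Let $v^+$ be the solution in $\R^3_+$ with the same force. In $B^+(0,r_k^{-1/2})$ write
$$
\tilde v=v^++\cP g^{\rm mix}+\cP g^{\rm in}+v^\flat,
$$
where $g^{\rm mix}$ and $g^{\rm in}$ are the traces on the $k$-th mixer and on the pits in $B(0,r_k)$.

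The flow $v^\flat$ is flat and bounded, so $|\nabla v^\flat|\le Cr_k^{1/2}$ in $B^+_{1/2}$. Since $\|g^{\rm mix}\|_{L^1}\le C\lambda^5$, we have $|\nabla\cP g^{\rm mix}|\le C\lambda^{-70}$ there. By \eqref{lip}, $|\tilde v|\le Cr_k$ in $B(0,r_k)$, and so $|\cP g^{\rm in}|\le Cr_k$. Finally, $v^+$ is flat and bounded in $B^+_{1/2}$. Its shear at $0$ is given by \eqref{recip} and is $O((1+|x_1|)^{-3})$. Consequently,
$$
\cM(v,r_k^{3/2})\le Cr_k^{-2}\mu(x_1),\qquad\sigma(v,r_k^2)\cdot e_i=r_k^{-2}\Big\{\int F\cdot P_i+O(\lambda^{-70})\Big\}.
$$
It remains to apply Lemma \ref{lem-ring}.
\end{proof}

\section{A symmetric solution}\label{sec-sym}

We first choose a density that drives the flow. Let $0\le\varphi\le1$ be a nonzero smooth function supported in $B((1,1,1),1/4)$. Then $\int\varphi\,e_2\cdot P_1>0$. Fix a large $k_1$, put $r_0=r_{k_1}$, and let
$$
\rho_0^0(x)=\varphi(x/r_0)-\varphi(Rx/r_0).
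$$
By symmetry, $\sigma_k(S(\rho_0^0e_2))=\gamma_ke_1$ for $k_1<k\le N$. If $k_1$ is large enough, Lemma \ref{lem-source} and Corollary \ref{cor-grow} give
$$
c\lambda_k^{200}\le\gamma_k\le C\lambda_k^{200},\qquad\gamma_{k+1}/\gamma_k=\kappa+o(1).
$$
Constants may now depend on $k_1$. Define
\begin{equation}\label{Ea}
t_k=L_k/\gamma_k,\qquad E_k=K^{n_k},\qquad a_k=E_k^{-1/100},\qquad a_0=1 .
\end{equation}
Then $t_{k+1}/t_k=8^{-170}+o(1)$ and $E_{k+1}=E_k^{64}$. Since $n_k=\lambda_k^2$, every fixed power of $r_k$ is $E_k^{o(1)}$. We choose $k_0>k_1+1$ so large that all the smallness requirements below hold for $k\ge k_0$.

The density will be a sum of components $\rho^j$, where $j\in\{0\}\cup\{k_0,\dots,N\}$. Let $t_*=3t_{k_0-1}$. We call a family $(\rho^j)$ on $[0,t_*]$ {\it admissible} if
\begin{itemize}
\item $\rho^j$ is odd in $x_2$ and $|\rho^j|\le a_j$;
\item $\|\rho^j(t)-\rho^j(t')\|_{W^{-1,4}}\le C_1a_j|t-t'|$;
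\item $\rho^j(t)=0$ in $B(0,r_j/2)$ for $t\le3t_j$, and for all $t$ if $j=0$.
\end{itemize}
Here $C_1$ is a bound for $\|S(\rho e_2)\|_{L^4}$ over all $|\rho|\le2$. For an admissible family put $u=S(\sum_j\rho^je_2)$. At scale $r_k$ we use the variables
\begin{equation}\label{scale}
\tau=\gamma_kt,\qquad\hat u(\tau,x)=\frac{u(t,r_kx)}{r_k\gamma_k}.
\end{equation}

\begin{lemma}\label{lem-base}
Let $k_0\le k\le N$. For $x\in\cT_k$ and $t\le3t_{k-1}$,
$$
\hat u=\sigma\Big(x_3e_1+\sum\cP g\Big)+\hat u^{\rm err}.
$$
Here $\sigma$ is a number with $|\sigma-1|\le10^{-4}$. The functions $g$, one for each pit of the $k$-th mixer, are independent of time and satisfy the hypotheses of Lemma \ref{lem-kick}. The error $\hat u^{\rm err}$ and its Lipschitz constant in $(\tau,x)$ are bounded by $\lambda^{-150}$.
\end{lemma}

\begin{proof}
By \eqref{point} and interior estimates, the components with $j\ge k$ contribute at most $r_k^{-C}a_k$ to the Lipschitz norm of $\hat u$. Let $v(t)$ be the velocity generated by the components with $j<k$. By \eqref{grow},
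$$
\cM_k(v(t))\le C\gamma_k,\qquad\cM_k(v(t)-v(t'))\le C\gamma_k|t-t'|.
$$
Since $t\le C\lambda^{-170}$, Lemma \ref{lem-mix} shows that $v(t)-v(0)$ may be included in the error. By symmetry $\sigma_k(v(0))=\sigma\gamma_ke_1$, and by \eqref{grow}, $|\sigma-1|\le C\sum_{j\ge k_0}a_jr_j^{-3/2}\le 10^{-4}$. We conclude by applying Lemma \ref{lem-mix} to $v(0)$.
\end{proof}

In particular, $|\hat u_1-1|\le3\cdot10^{-4}$ in $\cT_k$. We may therefore use $x_1$ as the parameter along trajectories. Then $Z=(y,\tau)$ satisfies
$$
dZ/dx_1=\mathcal F(x_1,Z),\qquad\mathcal F=(\hat u_\perp,1)/\hat u_1.
$$
We compare $Z$ with a solution of $dZ'/dx_1=\mathcal F(x_1,Z')+\cN(x_1)$ on an interval $[s_0,s_1]$. Both are assumed to stay in the region of Lemma \ref{lem-base}. Put
$$
\|\delta Z\|=|\delta y|+\lambda^{-31}|\delta\tau|,\qquad\Theta=\|\delta Z(s_0)\|+\int_{s_0}^{s_1}|\cN|.
$$

\begin{lemma}\label{lem-traj}
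{\rm(a)} If $s_1-s_0\le CL$ and $[s_0,s_1]$ does not meet $(x^{(0)},x^{(n)})$, then $y(s_1)=y(s_0)+o(1)$ and
$$
\delta y(s_1)=\delta y(s_0)+\int_{s_0}^{s_1}\cN_y+o(\Theta),\qquad|\delta\tau(s_1)|\le|\delta\tau(s_0)|+CL\Theta.
$$
{\rm(b)} If $[s_0,s_1]$ is contained in one step, then $\|\delta Z(s_1)\|\le C\Theta$.

\noindent{\rm(c)} A trajectory that starts the $i$-th step in $Q_3$, at a time $\tau\le 2L$, stays in $\frac34\cK$ during this step. The map $\Psi_i:Z(x^{(i)})\mapsto Z(x^{(i+1)})$ satisfies \eqref{Psi}.
\end{lemma}

\begin{proof}
We have $\Lip_\tau\mathcal F\le C\lambda^{-150}$ and $\Lip_y\mathcal F\le C$. Let $f_l(x_1-l,y)$ be the sum of $x_3^{-1}(\cP g)_\perp$ over the pits of row $l$. By \eqref{far},
$$
\|f_l(s,\cdot)\|_{C^2(\cK)}\le C\eta^4(1+|s|)^{-3}.
$$
The same estimate shows that the norm of $\mathcal F_y$ in $C^{0,1}(\cK)$ has integral $O(\eta^4)$ over an interval as in (a). Part (a) follows from the integral form of the equations.

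Inside the mixer we average. In $C^{0,1}(\cK)$ we have $\mathcal F_y=\sum_lf_l+O(\eta^8)$. By Lemma \ref{lem-kick}, $\bar f_l:=\int_\R f_l\,ds$ equals $\eta^5W^0+O(\eta^6)$ or $\eta^5W^1+O(\eta^6)$, according to the row. Define
$$
J(x_1,y)=\sum_l\int_{-\infty}^{x_1-l}\big(f_l(s,y)-1_{[0,1]}(s)\bar f_l(y)\big)\,ds .
$$
The term of index $l$ is $O(\eta^4(1+|x_1-l|)^{-2})$, so $\|J(x_1,\cdot)\|_{C^2(\cK)}\le C\eta^4$. The variable $\tilde y=y-J(x_1,y)$ satisfies
$$
d\tilde y/dx_1=\eta^5W(\tilde y)+O(\eta^6),
$$
where $W=W^0$ on the first half of each step and $W=W^1$ on the second. The error is $O(\eta^6)$ in the Lipschitz norm in $\tilde y$, and its Lipschitz constant in $\tau$ is $O(\lambda^{-150})$. Each half of a step has length $\eta^{-5}$. Gronwall's inequality now gives (b). It also shows that the $y$-component of $\Psi_i$ is within $O(\eta)$, in the Lipschitz norm in $y$, of the composition of the time-one maps of $W^0$ and $W^1$. Finally, it gives $\Lip_y\theta\le CT$ and $\Lip_\tau(\Phi_1,\theta)\le CT^2\lambda^{-150}$. This proves (c).
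\end{proof}

We now define the other components of the initial density. Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ on $Q_1$ and supported in $Q_2$. Let $0\le\chi_0\le1$ be Lipschitz, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

Let $k_0\le k<N$. Consider a trajectory that crosses $x_1=x^{(0)}$ at $(y_0,\tau_0)\in Q_2\times[L-1,L+1]$, and let $y_i$ be its position at $x_1=x^{(i)}$. At its initial point we put
\begin{equation}\label{blob}
\rho_0^k=a_k\,\chi_0(\tau_0-L)\prod_{i=0}^n\chi(y_i),
\end{equation}
with the understanding that the product is zero as soon as some $y_i\notin Q_2$. We extend $\rho_0^k$ by zero to the rest of $\{x_2>0\}$, and then as an odd function of $x_2$. For $k=N$ we take the odd extension of $a_N\chi_0(x_1-L_N)\chi(y)$, in the variables \eqref{scale}. This component starts downstream of its mixer.

Let $U_j=\{\rho_0^j\ne0\}$. By Lemma \ref{lem-traj}, the particles of $U_k$ remain in $r_k\cT_k$, at a distance at least $cr_k$ from its boundary, for $t\le3t_{k-1}$. For $k<N$ they start at $x_1\approx-L$, pass over the origin, and then enter the mixer. We claim that for $k<N$,
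\begin{equation}\label{mass}
c\,C_*^{-2n_k}a_kr_k^3\le\int|\rho_0^k|\le Ca_kr_k^3 .
\end{equation}
Indeed, the volume element is $r_k^3\hat u_1\,dy_0\,d\tau_0$, which gives the upper bound. Each segment across $Q_1$ on which $\zeta$ and $\tau$ are constant is an unstable curve. By Lemma \ref{lem-horse}, it contains at least $(K/C_*)^n$ disjoint arcs, each of length at least $c(C_*K)^{-n}$, on which all $y_i$ lie in $Q_1$. This gives the lower bound.

By Lemma \ref{lem-traj}, the Lipschitz constant of $\rho_0^k$ is at most $C^{n_k}$. Since $|\rho_0^k|\le K^{-n_k/100}$, interpolation gives an $\alpha>0$, independent of $k$ and $N$, such that
\begin{equation}\label{Holder}
\|\rho_0^k\|_{C^\alpha}\le2^{-k}.
\end{equation}

The data \eqref{blob} depend on $u$, so we need a fixed point.

\begin{lemma}\label{lem-fix}
There is an admissible family such that each $\rho^j$ is the transport of $\rho_0^j$ by the velocity $u$ of the family.
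\end{lemma}

\begin{proof}
The admissible families form a nonempty compact convex subset of a finite product of copies of $C([0,t_*];W^{-1,4})$. Given such a family, define the $\rho_0^j$ as above and transport them by $u$. The new family is admissible. The first two conditions hold because $u$ is symmetric and $\|u\|_{L^4}\le C_1$. The third holds because the particles of $U_k$ stay in $r_k\cT_k$, while those of $U_0$ move by at most $Ct_*\ll r_0$.

If a sequence of admissible families converges, then the velocities converge in $C([0,t_*];H^1)$. They are uniformly Lipschitz in the smooth domain $\Omega_N$, so the flows converge uniformly. The planes $x_1=x^{(i)}$ are crossed transversally, and hence the functions \eqref{blob} converge. Thus our map is continuous, and Schauder's theorem applies.
\end{proof}

We fix this solution $(\rho,u)$ of \eqref{ST} in $\Omega_N$. By Theorem \ref{main-2} it extends to all times and remains symmetric.

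\section{Amplification of displacements}\label{sec-amp}

For $0<s\le r_N^3$, translate the two halves of $\rho_0^N$ by $sr_N\sgn(x_2)e_3$, and leave the other components unchanged. Let $(\rho',u')$ be the solution in $\Omega_N$ with these initial data. For $x\in U_j$, let $X(t,x)$ and $X'(t,x)$ be the positions of the particle labeled $x$ in the two solutions. Thus $X'(0,x)=x$ unless $j=N$. Write
$$
w=u'-u=\sum_jw_j,\qquad w_j=S\big((X'_\#\rho_0^j-X_\#\rho_0^j)e_2\big).
$$

For $x\in U_k$ we use the variables \eqref{scale} and compare the two trajectories at equal values of $x_1$. As long as $\hat w=o(1)$, the perturbed trajectory satisfies the equation in Lemma \ref{lem-traj} with
\begin{equation}\label{noise}
|\cN|\le C|\hat w|,\qquad\cN_y=\frac{\hat w_\perp}{\sigma x_3}+o(|\hat w|).
\end{equation}
Evaluating $\delta Z$ at the abscissa of the perturbed particle at time $t$, we also have
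\begin{equation}\label{equal}
|X'(t,x)-X(t,x)|\le Cr_k(|\delta y|+|\delta\tau|).
\end{equation}

For $k<N$ we say that {\it property $(H_k)$} holds if the following is true for every $x\in U_k$. The perturbed particle stays in the tube until it reaches the exit plane $x_1=x^{(n)}$, which it does before time $2t_k$. The value $d(x)$ of $\sgn(x_2)\,\delta x_3$ at this plane lies in $(0,r_k^3]$. Up to this plane, $\|\delta Z\|\le C_2d(x)$. Here $C_2\ge1$ is a constant that is fixed at the end of the next proof. For $k=N$ we replace the exit plane by the initial position, so that $(H_N)$ holds with $d=s$.

When $(H_k)$ holds, we define
$$
D_k=r_k\int|\rho_0^k(x)|\,d(x)\,dx.
$$
Let $\beta=11/700$, so that $63\beta=0.99$, and let $I_k=[E_k^{-\beta-\nu},E_k^{-\beta+\nu}]$.

\begin{thm}\label{thm-amp}
Let $k_0\le k<N$. Suppose that $(H_{k+1})$ holds and $D_{k+1}\in I_{k+1}$. Then $(H_k)$ holds, and
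\begin{equation}\label{gain}
E_k^{0.99-\nu}\le D_k/D_{k+1}\le E_k^{0.99+\nu}.
\end{equation}
\end{thm}

\begin{proof}
Quantities without an index refer to the index $k$. The letter $\Lambda$ denotes factors bounded by $r^{-C}$, so that $\Lambda\le E^{o(1)}$. Put
$$
\e=\frac{\kappa D_{k+1}}{r^3\gamma_k},\qquad m(\tau)=\min\Big(n,\frac{(\tau-L)_+}{T}\Big),\qquad
\Delta_j(t)=\sup_{t'\le t}\ \sup_{x\in U_j}|X'(t',x)-X(t',x)|.
$$
The number $m(\tau)$ is roughly the number of steps completed at time $\tau$. Since $D_{k+1}\in I_{k+1}$,
\begin{equation}\label{eps}
E^{-1.007}\le\e\le E^{-1.005},\qquad\text{while}\qquad a_{k+1}^2=E^{-1.28}.
\end{equation}

We argue by continuity in $t\in[0,2t_k]$. Assume that on an initial interval
\begin{equation}\label{boot}
\Delta_k\le\e K^{m(\tau)}E^{0.003},\qquad\Delta_j\le r_j^2\quad\text{for all }j\le k+1 .
\end{equation}
These inequalities are strict at $t=0$, and we shall show that they remain strict. They imply that $\Delta_k\le E^{-0.002}$ and that the perturbed particles of $U_j$, $k_0\le j\le k+1$, stay in their tubes. Define
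$$
Y=\sum_{j<k}a_j\Delta_j,\qquad\Gamma(t)=\sup_{t'\le t}\int|\rho_0^{k+1}|\,|X'-X|(t',x)\,dx,\qquad\cE=\e\big(r+K^{m(\tau)}E^{-0.006}\big).
$$
By Lemmas \ref{lem-disp} and \ref{lem-log},
\begin{equation}\label{wj}
|w_j(z)|\le C\dist(z,\partial\Omega)^{-1/2}a_j\Delta_j,\qquad\sum_{j\ge k+2}|w_j|\le Ca_{k+2}\le a_{k+1}^2 .
\end{equation}
We add to \eqref{boot} the assumption $Y\le E^{-0.005}$, which is also strict at $t=0$. With \eqref{wj}, it guarantees that $\hat w=o(1)$ in all the tubes under consideration.

\medskip
Step 1. {\it The particles at scale $r_{k+1}$.} Let $B=a_{k+1}+a_k\Delta_k+Y$. By \eqref{wj}, $|w|\le\Lambda B$ in $r_{k+1}\cT_{k+1}$. We use $(H_{k+1})$ up to the exit plane and Lemma \ref{lem-traj}(a) afterwards, with $\Theta\le Cd(x)+\Lambda B$. In view of \eqref{equal}, this gives
\begin{equation}\label{Gamma}
|X'-X|\le C\lambda^{31}r_{k+1}d(x)+\Lambda B,\qquad\Gamma\le C\lambda^{31}D_{k+1}+\Lambda a_{k+1}B.
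\end{equation}
For $t\ge2t_{k+1}$ these particles satisfy $x_1\ge L_{k+1}/2$. There $|\hat u_3|\le\lambda^{-80}$, so the values of $\delta x_3$ at equal times and at equal abscissas differ by $o(\Theta)$. Hence
\begin{equation}\label{moment}
\int\rho_0^{k+1}(X_3'-X_3)=(1+o(1))D_{k+1}+O(\Lambda a_{k+1}B)\qquad\text{for }t\ge2t_{k+1}.
\end{equation}

\medskip
Step 2. {\it Duality, and the particles at larger scales.} Fix a radial $\omega\in C_0^\infty(B(0,1/4))$ with $\int\omega=1$ and $\int|x|^2\omega=0$. Convolution with $\omega$ reproduces biharmonic functions, and in particular Stokes flows with zero force. Let $z$ be the position of a perturbed particle of $U_j$, where $j\le k$. For a unit vector $f$, let $v=S(r_j^{-3}\omega((\cdot-z)/r_j)f)$. Since $S$ is self-adjoint,
\begin{equation}\label{dual}
w_{k+1}(t,z)\cdot f=\int\rho_0^{k+1}\big\{v_2(X')-v_2(X)\big\}.
\end{equation}
We have $\|\nabla v\|_2\le Cr_j^{-1/2}$. By \eqref{grow} and \eqref{mix-3}, $|\nabla v|\le C\lambda^{200}r_j^{-2}$ in $r_{k+1}\cT_{k+1}$, each component of which is convex. Together with \eqref{wj}, this shows that along the perturbed particles of $U_j$,
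\begin{equation}\label{outer}
|w|\le Cr_j^{-2}\big(Y+a_k\Delta_k+a_{k+1}^2+\lambda^{200}\Gamma\big).
\end{equation}

If $k_0\le j<k$, these particles have not yet reached their mixer, because $t\le2t_k\ll t_j$. Lemma \ref{lem-traj}(a) gives $\Delta_j\le CL_j^2\gamma_j^{-1}\sup|w|\le\sup|w|$. For $j=0$, Gronwall's inequality in the interior gives $\Delta_0\le Ct_k\sup|w|$. We multiply by $a_j$ and sum. Since $t_k+\sum_{j\ge k_0}a_jr_j^{-2}$ and $\Lambda a_{k+1}$ are small, the terms containing $Y$ in \eqref{outer} and \eqref{Gamma} can be absorbed. We obtain
\begin{equation}\label{Y}
Y\le C\lambda^{231}D_{k+1}+\Lambda\big(a_{k+1}^2+a_k\Delta_k\big).
\end{equation}
In particular, $Y\le E^{-0.01}$. By \eqref{outer} and \eqref{Gamma}, it follows that $\Delta_j\le\Lambda E^{-0.01}$ for $j<k$, and that $\Delta_{k+1}\le C\lambda^{31}r_{k+1}^4+\Lambda E^{-0.01}$. This improves all our assumptions except those on $\Delta_k$.

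\medskip
Step 3. {\it The velocity difference at scale $r_k$.} By \eqref{eps} and \eqref{boot}, we have $\Lambda(a_{k+1}^2+a_k\Delta_k)\le\cE$. So by \eqref{wj} and \eqref{Y}, in $\cT_k$,
$$
\sum_{j\ne k+1}|\hat w_j|\le C\lambda^{231}r^{3/2}\e+\Lambda\big(a_{k+1}^2+a_k\Delta_k\big)\le C\cE .
$$
In the same way $\Lambda a_{k+1}B\le C\cE$.

For $w_{k+1}$ we use \eqref{dual} with $j=k$ and $z=rx$. Since $\omega$ reproduces $P_2$, Lemma \ref{lem-source} and \eqref{mix-3} show that $|\nabla v|\le Cr^{-2}\mu(x_1)$ in $r_{k+1}\cT_{k+1}$. In the part of this set with rescaled abscissa at least $L_{k+1}/2$, they give
$$
\nabla v_2=\kappa r^{-2}\big\{P_2(x)\cdot f+o(\mu(x_1))\big\}e_3+O\big(\lambda^{-80}r^{-2}\mu(x_1)\big).
$$
Combining this with \eqref{Gamma} and \eqref{moment}, we conclude that along the perturbed particles of $U_k$,
\begin{equation}\label{signal}
\hat w=\begin{cases}
O\big(\lambda^{31}\e\mu(x_1)+\cE\big)&\text{for }t\le2t_{k+1},\\[2pt]
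\e P_2(x)+o(\e\mu(x_1))+O(\cE)&\text{for }t\ge2t_{k+1}.
\end{cases}
\end{equation}

\medskip
Step 4. {\it Passage over the origin.} Fix $x\in U_k$ with $x_2>0$. For $t\le2t_{k+1}$ the particle satisfies $x_1\le-L/2$, and so $\mu\le2\lambda^{-65}$. This part of the path contributes at most $C\lambda^{31-65+30}\e=o(\e)$ to $\int|\cN|$. Before the mixer we have $\tau\le L+2$, so the term $\cE$ contributes $O(Lr\e)=o(\e)$. Also, $\int\mu\,dx_1\le C$ over the path.

By Lemma \ref{lem-traj}(a), \eqref{noise} and \eqref{V}, we therefore have $\|\delta Z\|\le C\e$ before the mixer, and at $x_1=x^{(0)}$,
$$
\delta y=\e\big(\sigma^{-1}V(y_0)+o(1)\big),\qquad|\delta\tau|\le C\lambda^{30}\e .
$$
Let $\delta\xi_i$ and $\delta\zeta_i$ denote the differences at $x_1=x^{(i)}$. By \eqref{trans}, the pair $(Z,Z')$ is ordered at $x^{(0)}$, and $c\e\le\delta\xi_0\le C\e$.

\medskip
Step 5. {\it Passage through the mixer.} We show by induction that the pair is ordered at each plane $x_1=x^{(i)}$ reached by the perturbed particle, and that
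\begin{equation}\label{exp}
(K/2C_*)^i\,\delta\xi_0\le\delta\xi_i\le(2C_*K)^i\,\delta\xi_0.
\end{equation}
By \eqref{K} and \eqref{eps}, the upper bound is at most $E^{-0.004}$. Since $y_i,y_{i+1}\in Q_2$, Lemma \ref{lem-horse}(i) applies to $\Psi_i$ and to the pair at $x^{(i)}$.

It remains to control the effect of $\cN$. Since $|\hat u_1-1|\le3\cdot10^{-4}$ and the particle enters the mixer at time $L+O(1)$, during the $i$-th step we have
\begin{equation}\label{sync}
|m(\tau)-i|\le10^{-3}n.
\end{equation}
Also $\mu\le2\lambda^{-65}$ in the mixer. Hence \eqref{signal} and \eqref{K} give
$$
\int_{x^{(i)}}^{x^{(i+1)}}|\cN|\le CT\e\big(\lambda^{-65}+K^iE^{-0.005}\big)=o(1)\,\e\,(K/2C_*)^i=o(\delta\xi_i).
$$
By Lemma \ref{lem-traj}(b), $Z'(x^{(i+1)})$ differs from $\Psi_i(Z'(x^{(i)}))$ by $o(\delta\xi_i)$ in the norm $\|\cdot\|$. This completes the induction. It also shows that $\delta\xi_i$ increases with $i$ and that
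\begin{equation}\label{narrow}
|\delta\zeta_{i+1}|\le4C_*^2K^{-1}\delta\xi_{i+1}.
\end{equation}

During the $i$-th step, $\|\delta Z\|\le C\delta\xi_i$. After the exit plane, $\int|\cN|\le\Lambda\e E^{0.994}=o(\delta\xi_n)$, so that $\|\delta Z\|\le C\delta\xi_n$ by Lemma \ref{lem-traj}(a).

For particles with $x_2<0$ we reflect both solutions. This leaves $u$ unchanged and replaces $P_2$ by $-P_2$ in \eqref{signal}. The same argument then applies, with $(Z',Z)$ as the ordered pair.

From \eqref{equal}, \eqref{exp}, \eqref{sync} and \eqref{K} we now obtain $\Delta_k\le\e K^{m(\tau)}E^{0.002}$. Thus \eqref{boot} is improved, and all the estimates hold on $[0,2t_k]$.

\medskip
Step 6. {\it Conclusion.} Every particle of $U_k$ reaches the exit plane before time $2t_k$. By \eqref{narrow} and the choice of $K$, we have $c|\delta\xi_n|\le d(x)\le C|\delta\xi_n|$ on both halves of $U_k$. In particular, $0<d(x)\le r^3$.

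Up to the exit plane we have $\|\delta Z\|\le Cd(x)$. Before the mixer this holds with constant $1$, because $\e=o(d(x))$. Inside the mixer the constant comes only from Lemma \ref{lem-traj}(b) and the coordinates $(\xi,\zeta)$. It is therefore independent of the constant in $(H_{k+1})$, and we take it to be $C_2$. This proves $(H_k)$.

Finally, \eqref{mass} and \eqref{exp} give
$$
r^C(2C_*)^{-3n}\le\frac{D_k}{a_kE\,D_{k+1}}\le r^{-C}(2C_*)^{n}.
$$
Since $a_kE=E^{0.99}$, estimate \eqref{gain} follows from \eqref{K}.
\end{proof}

\section{Proof of Theorem \ref{main-1}}\label{sec-end}

We first choose the size of the initial perturbation.

\begin{lemma}\label{lem-shoot}
For each $N>k_0$ and each $D\in I_{k_0}$ there exists $s\in(0,r_N^3]$ such that $(H_k)$ holds and $D_k\in I_k$ for all $k_0\le k\le N$, and $D_{k_0}=D$.
\end{lemma}

\begin{proof}
We have $D_N=ca_Nr_N^4s$. Since $\beta-\nu>0.01$, the set $J_N=\{s:D_N(s)\in I_N\}$ is a compact interval in $(0,r_N^3]$.

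Suppose that $J_{k+1}$ is a compact interval on which $(H_j)$ holds and $D_j\in I_j$ for all $j>k$, and that $D_{k+1}(J_{k+1})=I_{k+1}$. By Theorem \ref{thm-amp}, $(H_k)$ holds on $J_{k+1}$. By uniqueness in $\Omega_N$ and compactness, the flow $X'$ depends continuously on $s$. Hence $D_k$ is continuous on $J_{k+1}$.

Since $0.99-64\beta=-\beta$, estimate \eqref{gain} shows that $D_k$ takes a value at most $E_k^{-\beta-63\nu}$ and a value at least $E_k^{-\beta+63\nu}$. So there is a compact interval $J_k\subset J_{k+1}$ with $D_k(J_k)=I_k$. The lemma follows by downward induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\Omega=\Omega_\infty$, and extend all functions on $\Omega_N$ by zero. Consider any sequence of solutions in $\Omega_N$ with densities bounded by $2$. By Lemma \ref{lem-log}, their velocities are uniformly bounded in $C^{1/2}(\R^3)$. By the transport equation, they are uniformly Lipschitz in time with values in $H_0^1(\Omega)$. Along a subsequence, the velocities converge uniformly on bounded time intervals and the densities converge weak-$*$. Every compact subset of $\Omega$ lies in $\Omega_N$ for large $N$. Therefore, if the initial densities converge, the limit is a bounded solution of \eqref{ST} in $\Omega$.

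We apply this first to the symmetric solutions of Section \ref{sec-sym}. By \eqref{Holder}, we may pass to a subsequence along which, for each $k$, the numbers $\gamma_k$ converge and the functions $\rho_0^k$ converge uniformly. The initial densities then converge uniformly to a function $\rho_0\in C^\alpha(\overline\Omega)$ that is odd in $x_2$. We obtain a solution $(\rho,u)$ with initial density $\rho_0$ and symmetric velocity.

Now fix $D\in I_{k_0}$. Along the same subsequence, take the perturbed solutions given by Lemma \ref{lem-shoot}. Their initial densities differ from the symmetric ones by at most $2a_N$. A further subsequence therefore converges to a bounded solution $(\rho^D,u^D)$ with the same initial density $\rho_0$.

Fix $k\ge k_0$. In the tubes $r_k\cT_k$ all the velocities are Lipschitz, uniformly in $N$. If the limit of $\rho_0^k$ is nonzero at $x$, then $x\in U_k$ for large $N$. The two trajectories starting at $x$ then converge up to the exit plane, which they cross transversally. By dominated convergence, the numbers $D_k$ converge to
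$$
r_k\int|\rho_0^k(x)|\,d(x)\,dx\in I_k,
$$
where $d(x)$ is now computed from the trajectories of $u$ and $u^D$ on $[0,2t_k]$.

For $k=k_0$ this integral equals $D$. Hence different values of $D$ give different solutions. If $u^D$ were symmetric on $[0,2t_k]$, then $\delta x_3$ would be even under $R$. The function $d$ would then be odd and the integral would vanish, which is impossible because $0\notin I_k$. Since $t_k\to0$, the velocity $u^D$ is not symmetric on any interval $(0,T)$.
\end{proof}

\end{document}
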